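\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,xcolor,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathbf{RV}}
\newcommand{\RE}{\mathbf{RE}}
\newcommand{\DEG}{\mathbf{Deg}}
\newcommand{\SIZE}{\mathbf{Size}}
\newcommand{\IncE}{\mathbf{IncEdg}}
\newcommand{\IncV}{\mathbf{IncVert}}
\newcommand{\Mean}{\mathtt{Mean}}
\newcommand{\SB}{\mathtt{SizeBias}}
\newcommand{\med}{\operatorname{med}}

\title{Tight Bounds for Estimating the Number of Hyperedges\\ in the Dual Access Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
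\maketitle

\begin{abstract}
Chakrabarty, LaPorte, and Seshadhri (2026) showed that, in the dual access model, the number of hyperedges of an $n$-vertex hypergraph can be $(1\pm\eps)$-approximated with $O(\eps^{-2}\sqrt n+\sqrt n\log n)$ queries, and that $\Omega(\sqrt n)$ queries are needed. We determine the query complexity up to a constant factor. Suppose hyperedges have at most $k$ vertices, where $k=n$ is allowed, and have average size $\mu$. For failure probability $\delta$ and $L=\eps^{-2}\ln(1/\delta)$, the expected number of queries required is
\[
\Theta\Big(\min\{\mu,\,k/\mu\}\cdot L+\min\{n^{1/3}L^{2/3},\,nL/\mu\}\Big).
\]
The algorithm is not told $\mu$. For constant $\delta$, the worst case is therefore $\Theta(\eps^{-2}\sqrt n)$, and $O(\eps^{-2}\mu+\eps^{-4/3}n^{1/3})$ queries always suffice. This answers two questions of the earlier paper: the dependence on $1/\eps$ cannot be made linear, and an additive bound $\mu+n^{1/3}$ is achievable.
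\end{abstract}

\section{Introduction}

Counting the edges of a graph from a few local queries is one of the oldest problems in sublinear algorithms~\cite{Fe06,GR08,ERS19}. For hypergraphs, the usual vertex-side queries are too weak. Even when every hyperedge has exactly $k$ vertices, they require $\Omega(n^{1-1/k})$ queries~\cite{Ba07,CLS26}.

Chakrabarty, LaPorte, and Seshadhri~\cite{CLS26} therefore proposed the \emph{dual access model}, in which hyperedges can be sampled and inspected just as vertices can. Their main theorem estimates the number $m$ of hyperedges of any hypergraph with $O(\eps^{-2}\sqrt n+\sqrt n\log n)$ queries, and gives an $\Omega(\sqrt n)$ lower bound. For uniform hypergraphs, on the other hand, $O(\eps^{-4/3}n^{1/3})$ queries are enough~\cite{BT24}. We address the gap between these bounds.
\begin{quote}
\emph{How exactly does the cost of estimating $m$ depend on the accuracy, and on the sizes of the hyperedges?}
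\end{quote}

\paragraph{Model and Results.}
An algorithm may sample a uniform vertex or a uniform hyperedge label, ask for a degree or an arity, and read one entry of the incidence list of a vertex or of a hyperedge. As in~\cite{CLS26}, $n$ is known and parallel hyperedges are allowed. The algorithm is also given an integer $k\le n$ that bounds all arities. The choice $k=n$ is always valid and assumes nothing. Let $\mu$ be the average arity. For $\eps\in(0,1)$ and $\delta\in(0,1/3]$, put
\begin{equation}\label{eq:Q}
L:=\eps^{-2}\ln(1/\delta),\qquad r:=n^{1/3}L^{2/3},\qquad
Q:=\min\{\mu,\,k/\mu\}\,L+\min\{r,\,nL/\mu\}.
\end{equation}

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}\label{res:main}
There is an algorithm that, without knowing $\mu$, returns a $(1\pm\eps)$-estimate of $m$ with probability at least $1-\delta$ and makes $O(Q)$ queries in expectation. (Theorem~\ref{thm:ub}.)

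For all $2\le k\le n$, $1\le\mu\le k$ and $\eps\le1/100$, every such algorithm needs $\Omega(Q)$ queries in expectation, even if it is promised that the average arity lies in $[\mu/3,9\mu]$. (Theorem~\ref{thm:lb}.)
\end{result}
\end{mdframed}

Maximizing over $\mu$ with $k=n$ gives the sharp form of the main theorem of~\cite{CLS26}.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}\label{res:worst}
For arbitrary hypergraphs and $\eps\le1/100$, the query complexity is $\Theta(\eps^{-2}\sqrt n\,\ln(1/\delta))$. If $L$ is polynomially bounded in $n$, the lower bound holds even without parallel hyperedges. (Theorems~\ref{thm:ub}, \ref{thm:lb} and~\ref{thm:simple}.)
\end{result}
\end{mdframed}

The table compares the bounds for constant $\delta$. In the worst case, the upper bound improves only by the term $\sqrt n\log n$, and the lower bound shows that nothing more can be gained. The other rows contain polynomial improvements.

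\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Hypergraphs & Previous bounds~\cite{CLS26} & This paper\\
\hline
arbitrary & $O(\eps^{-2}\sqrt n+\sqrt n\log n)$, \ $\Omega(\sqrt n)$ & $\Theta(\eps^{-2}\sqrt n)$\\
$\mu\le\sqrt n$ & also $O(\eps^{-13/3}\mu\, n^{1/3}\log n)$, given $\mu$ & $\Theta(\eps^{-2}\mu+\eps^{-4/3}n^{1/3})$\\
$\mu\ge\sqrt n$ & as for arbitrary hypergraphs & $\Theta(\eps^{-2}n/\mu)$\\
arities at most $k$ & also $O(\eps^{-13/3}k\,n^{1/3}\log n)$ & $\Theta(\eps^{-2}\sqrt k+\eps^{-4/3}n^{1/3})$\\
\hline
\end{tabular}
\end{center}

\subsection{Main ideas}

We start, as~\cite{CLS26} does, from the fractional degree $h(v)=\sum_{e\ni v}1/|e|$ of~\cite{HGV24}. These values sum to $m$, and a vertex can be sampled proportionally to $h$ with $O(1)$ queries. If $h(v)$ could be read off, the sum estimators of~\cite{MPX07,BT24} would finish with about $n^{1/3}$ samples. But approximating one value $h(v)$ typically costs about $\mu$ queries, and paying this for every sample gives the product $\mu n^{1/3}$.

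We never approximate an individual $h(v)$. Each of our procedures writes $m$ \emph{exactly} in terms of the means of a few $[0,1]$-valued experiments. The identity involves parameters, which we pick at random. A bad choice makes the procedure slow but does not make it wrong. So we can run several procedures side by side and accept the first answer.

Suppose first that $\mu\le\sqrt k$, and picture $h$ as spread over $K$ vertices. For large $K$, we give each vertex a Poisson clock that rings at rate $h(v)$ and can be simulated by sampling incident hyperedges. We compare the chance that a uniform vertex rings exactly once with the chance that an $h$-sampled vertex stays silent. This costs $L(n/K+\mu)$. For small $K$, we capture $r$ vertices and measure how often they are recaptured. Discounting captured vertices of large degree keeps the cost at $r+L(K/r+\mu)$. The better of the two costs is $O(r+\mu L)$.

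When $\mu>\sqrt k$, we use degrees in place of $h$. A degree-proportional sample now costs $k/\mu$ queries, again too much to pay $r$ times. Instead we read each vertex of a random hyperedge with probability about $1/\mu$. These samples cost $O(1)$ each but are correlated. The condition $k<\mu^2$ is what keeps the correlation small.

Both lower bounds come from one problem about a hidden set. In the main instance, a random hyperedge is rarely large, while a random hyperedge \emph{at a given vertex} is rarely small. The algorithm must estimate the frequency of one of these rare events to relative error $\eps$.

\subsection{Discussion and Further Results}

{\bf Large hyperedges are cheap.} For constant $\eps$ and $\delta$, hypergraphs with arities up to $n^{2/3}$ need only $O(n^{1/3})$ queries, the same as graphs, however non-uniform they are. The $\sqrt n$ barrier appears only when $k=\Theta(n)$ and $\mu=\Theta(\sqrt n)$.

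{\bf A fixed budget.} We have $Q\le\sqrt kL+r$, and the right side is known in advance. Running the algorithm with $\delta=1/10$ and cutting it off gives success probability $2/3$ with $O(\eps^{-2}\sqrt k+\eps^{-4/3}n^{1/3})$ queries on \emph{every} run. For $k=n$ this is $O(\eps^{-2}\sqrt n)$.

{\bf Pair queries.} A third question in~\cite{CLS26} asks whether it helps to be able to sample a hyperedge containing a given pair of vertices. For estimating $m$, with parallel hyperedges allowed, it does not.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}
The $\Omega(\sqrt nL)$ lower bound holds even if one may sample a uniform hyperedge containing any given set of vertices. (Theorem~\ref{thm:pair}.)
\end{result}
\end{mdframed}

\subsection{Related works}

The closest work is~\cite{CLS26}. Besides the model and the use of $h$, we take from it the way of estimating $h(U)$ for a known set $U$, and the idea of hiding small hyperedges among large ones in a regular hypergraph.

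Motwani, Panigrahy, and Xu~\cite{MPX07} introduced sum estimation from uniform and proportional samples. Beretta and T\v{e}tek~\cite{BT24} proved the bound $O(\eps^{-4/3}n^{1/3})$ for exactly known weights, with a matching lower bound for $\eps\ge1/\sqrt n$. The split into a light and a heavy case comes from these papers, and Lemma~\ref{lem:sb} is a variant of the harmonic estimator of~\cite{BT24}. Our hidden set problem combines the set-size and coin-bias problems behind their lower bounds. Bhattacharya, Mondal, and Pradhan~\cite{BMP26} use capture and recapture for sum estimation, also with exact weights.

Several of our tools are classical. Sampling until a fixed number of successes is the stopping rule studied in~\cite{DKLR00}. Writing a normalizing constant as a ratio of two means is bridge sampling~\cite{Be76,MW96}. The identity behind our clocks is the Good--Turing relation between singletons and missing mass~\cite{Go53}. Interleaving runs at different speeds goes back to Levin~\cite{Le73}.

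Other query models lead to different bounds. See~\cite{BCS26} for graphs with structural queries, and~\cite{CDGM26} for uniform hypergraphs with samples conditioned to lie inside chosen vertex sets.

\section{Algorithms}

The input $H=(V,E)$ has $m\ge1$ hyperedges, all nonempty. The queries, named as in~\cite{CLS26}, are the following.
\begin{itemize}
\item $\RV()$ and $\RE()$ return a uniform vertex and a uniform hyperedge label.
\item $\DEG(v)$ and $\SIZE(e)$ return $\deg(v)$ and $|e|$.
\item $\IncE(v,i)$ returns the $i$th hyperedge at $v$, and $\IncV(e,j)$ returns the $j$th vertex of $e$.
\end{itemize}
A hyperedge can be queried once its label has been returned. Only queries are counted, and we make no effort to optimize constants.

Let $N:=\sum_v\deg(v)=m\mu$. For a function $f$ on $V$, write $f(S):=\sum_{v\in S}f(v)$, and write $v\sim f$ for a vertex drawn with probability $f(v)/f(V)$. We use two samplers.
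\begin{itemize}
\item A uniform vertex of a uniform hyperedge is a sample $v\sim h$. It takes $O(1)$ queries.
\item Draw uniform hyperedges, accepting $e$ with probability $|e|/k$, and take a uniform vertex of the first accepted one. This is a sample $v\sim\deg$. It takes $O(k/\mu)$ expected queries.
\end{itemize}

For a finitely valued random variable $X$ and $0<u<1$, let $X_{[u]}:=\min\{x:\Pr[X\le x]\ge u\}$ and $\med X:=X_{[1/2]}$. Then $\Pr[X\le X_{[u]}]\ge u$ and $\Pr[X\ge X_{[u]}]\ge1-u$. For $u<u'$, a sample of $X$ lies in $[X_{[u]},X_{[u']}]$ with probability at least $u'-u$. The analysis uses two medians, which the algorithm does not know:
\[
\tau:=\med h(v)\ \text{ for }v\sim h,\qquad\qquad \kappa:=\med\deg(v)\ \text{ for }v\sim\deg .
\]

\subsection{Estimating Means}

Let $Z$ be a $[0,1]$-valued experiment. The routine $\Mean(Z)$ repeats the experiment independently, and declares each repetition a success with probability equal to its outcome. It stops at the $b$th success, where $b=\lceil CL\rceil$ for a large constant $C$. If this takes $T$ repetitions, it returns $b/T$.

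\begin{lemma}\label{lem:mean}
Suppose $z=\E Z>0$ and one repetition takes $c$ expected queries. Then $\Mean(Z)$ is a $(1\pm\eps/10)$-estimate of $z$ with probability at least $1-\delta/10$, and takes $O(cL/z)$ expected queries.
\end{lemma}
\begin{proof}
We have $\E T=b/z$, so Wald's identity gives the query bound. Put $\gamma=\eps/10$. If $b/T>(1+\gamma)z$, then the first $\lfloor b/((1+\gamma)z)\rfloor$ repetitions contain at least $b$ successes, although at most $b/(1+\gamma)$ are expected. If $b/T<(1-\gamma)z$, then the first $\lfloor b/((1-\gamma)z)\rfloor$ repetitions contain fewer than $b$ successes, although at least $b/(1-\gamma)-1\ge(1+\gamma/2)b$ are expected. By the Chernoff bound, both events have probability $e^{-\Omega(\gamma^2b)}$.
\end{proof}

Now let $X\ge0$ be finitely valued with $\E X>0$. Its \emph{size-biased} version $X^*$ is defined by $\E[Xf(X)]=\E X\cdot\E f(X^*)$ for all $f$. The routine $\SB(X,X^*)$ draws one sample $\theta$ of $X^*$ and returns
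\[
\theta\cdot\Mean\big((X/\theta)\one[X\le\theta]\big)\,\big/\,\Mean\big(\one[X^*\le\theta]\big).
\]

\begin{lemma}\label{lem:sb}
For every $\theta$, this expression equals $\E X$ when both calls to $\Mean$ are replaced by the true means. Suppose samples of $X$ and $X^*$ take $c$ and $c^*$ expected queries. With probability at least $1/4$ over $\theta$, the two calls take
\[
O\Big(L\Big(c\cdot\frac{\med X^*}{\E X}+c^*\Big)\Big)
\]
expected queries. Moreover, $\med X^*\le2\E[X^2]/\E X$.
\end{lemma}
\begin{proof}
The two means are $\E X\cdot\Pr[X^*\le\theta]/\theta$ and $\Pr[X^*\le\theta]$, which proves the identity. With probability at least $1/4$ we have $X^*_{[1/4]}\le\theta\le\med X^*$. Then $\Pr[X^*\le\theta]\ge1/4$, and Lemma~\ref{lem:mean} gives the query bound. The last claim is Markov's inequality, since $\E X^*=\E[X^2]/\E X$.
\end{proof}

Call a procedure \emph{sound} if, on every input, the probability that it halts with a value outside $(1\pm\eps)m$ is at most $\delta$. A sound procedure need not halt. Say that it \emph{has cost $T$} on an input if it halts within $O(T)$ queries with probability $\Omega(1)$. All hidden constants are absolute. We use two observations throughout.

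\emph{Soundness.} Suppose the output is a known factor times a product or quotient of at most three calls to $\Mean$. Suppose also that, whatever the earlier random choices, the same expression in the true means equals $m$. Then the procedure is sound, by Lemma~\ref{lem:mean} and a union bound.

\emph{Cost.} Suppose the procedure has $O(1)$ stages. Suppose that each stage, given good outcomes of the earlier stages, takes $O(T)$ expected queries and has a good outcome with probability $\Omega(1)$. Then the procedure has cost $T$, by Markov's inequality applied to each stage.

\subsection{Small Average Arity}

For a non-isolated vertex, let $a(v):=\deg(v)/h(v)$. Then
\begin{equation}\label{eq:a}
\E_{v\sim h}[a(v)]=\sum_v\deg(v)/m=\mu .
\end{equation}

The \emph{clock} of $v$ ticks at the points of a Poisson process of rate $\deg(v)$. At each tick we draw a uniform hyperedge $e\ni v$, and the clock \emph{rings} with probability $1/|e|$. A tick rings with probability $1/a(v)$, so the rings form a Poisson process of rate $h(v)$. Running the clock up to time $t$ takes $O(1+t\deg(v))$ expected queries. Running it up to its first ring takes $O(a(v))$. Every run uses fresh randomness.

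\begin{algorithm}[H]
\caption{\texttt{Clocks}}
\begin{algorithmic}[1]
\State Draw $v\sim h$, and let $t$ be the time at which its clock first rings.
\State Experiment $Z_1$: draw a uniform $v$. Output $1$ if its clock rings exactly once in $[0,t]$, else $0$.
\State Experiment $Z_2$: draw $v\sim h$. Output $1$ if its first ring comes after time $t$, else $0$.
\State \Return $(n/t)\cdot\Mean(Z_1)/\Mean(Z_2)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:clocks}
\texttt{Clocks} is sound and has cost $L(n\tau/m+\mu)$.
\end{lemma}
\begin{proof}
Let $\lambda(t):=\sum_v(h(v)/m)\,e^{-th(v)}$. For every $t>0$,
\[
\E Z_2=\lambda(t),\qquad \E Z_1=\frac1n\sum_v th(v)e^{-th(v)}=\frac{tm}{n}\lambda(t).
\]
So the procedure is sound.

By~\eqref{eq:a}, Step 1 and one repetition of $Z_2$ each take $O(\mu)$ expected queries. The function $\lambda$ is continuous and is the survival function of the time drawn in Step 1. Hence $\lambda(t)$ is uniform on $(0,1)$, and lies in $[1/8,1/4]$ with probability $1/8$. Assume that it does. Since $\Pr_{v\sim h}[h(v)\le\tau]\ge1/2$, we get $1/4\ge\lambda(t)\ge e^{-t\tau}/2$. Thus $t\ge(\ln2)/\tau$.

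The call $\Mean(Z_2)$ takes $O(\mu L)$ expected queries. One repetition of $Z_1$ takes $O(1+tm\mu/n)$, so $\Mean(Z_1)$ takes
\[
O\Big(L\Big(1+\frac{tm\mu}{n}\Big)\frac{n}{tm}\Big)=O\Big(L\Big(\frac{n\tau}{m}+\mu\Big)\Big).\qedhere
\]
\end{proof}

The next procedure is fast when $\tau$ is large.

\begin{algorithm}[H]
\caption{\texttt{Recapture}}
\begin{algorithmic}[1]
\State Draw $v_1,\dots,v_R\sim h$, where $R=\lceil r\rceil+600$. Let $U$ be the set of vertices drawn.
\State With probability $1/2$ set $\Delta=\infty$. Otherwise draw $v_0\sim h$ and set $\Delta=\deg(v_0)$.
\State Set $w(v)=\min\{1,\Delta/\deg(v)\}$ on $U$ and $w=0$ elsewhere. Compute $W=\sum_vw(v)\deg(v)$.
\State Experiment $Z_1$: draw $v\sim h$ and output $w(v)$.
\State Experiment $Z_2$: pick $v\in U$ with probability $w(v)\deg(v)/W$, draw a uniform $e\ni v$, and output $1/|e|$.
\State \Return $W\cdot\Mean(Z_2)/\Mean(Z_1)$.
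\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:recap}
\texttt{Recapture} is sound and has cost $r+L\big(m/(r\tau)+\mu\big)$.
\end{lemma}
\begin{proof}
Let $Y:=\sum_vw(v)h(v)>0$. Then $\E Z_1=Y/m$ and $\E Z_2=Y/W$, so the procedure is sound. Steps 1--3 take $O(r)$ queries, and the last step takes $O(L(m+W)/Y)$ in expectation. It remains to show that, with probability $\Omega(1)$,
\begin{equation}\label{eq:goal}
(m+W)/Y=O\big(m/(r\tau)+\mu\big).
\end{equation}
Write $\pi(S):=h(S)/m$.

{\bf Case 1:} $\Pr[\pi(U)\ge1/32]\ge1/2$. With probability at least $1/4$, we have both $\pi(U)\ge1/32$ and $\Delta=\infty$. Then $Y\ge m/32$ and $W\le N=m\mu$, which gives~\eqref{eq:goal}.

{\bf Case 2:} $\Pr[\pi(U)<1/32]>1/2$. With probability at least $1/16$, the value $\Delta$ is finite and lies between the $3/4$- and $7/8$-quantiles of $\deg(v_0)$. Fix such a $\Delta$, and recall that it is independent of $U$. Among the non-isolated vertices, define
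\[
G_1:=\{v: h(v)\ge\tau,\ \deg(v)\le\Delta\},\qquad G_2:=\{v:\deg(v)\ge\Delta,\ a(v)\le16\mu\}.
\]
We have $\pi(G_1)\ge1/2-1/4$. By~\eqref{eq:a} and Markov's inequality, $\pi(G_2)\ge1/8-1/16$. So both sets have mass at least $1/16$.

For $j\in\{1,2\}$, call draw $i$ \emph{$j$-productive} if $v_i\in G_j\setminus\{v_1,\dots,v_{i-1}\}$ or if $\pi(\{v_1,\dots,v_{i-1}\})\ge1/32$. Given any past, a draw is $j$-productive with probability at least $1/32$. By the Chernoff bound, fewer than $R/64$ draws are $j$-productive with probability at most $e^{-R/256}<1/8$. So with probability at least $1/4$, we have $\pi(U)<1/32$ and at least $R/64$ productive draws of each kind. In that case $|U\cap G_1|\ge R/64$ and $|U\cap G_2|\ge R/64$.

On $U\cap G_1$ we have $w(v)h(v)=h(v)\ge\tau$. On $U\cap G_2$ we have $w(v)h(v)=\Delta/a(v)\ge\Delta/(16\mu)$. Therefore
\[
Y\ge\frac R{64}\max\Big\{\tau,\frac{\Delta}{16\mu}\Big\}.
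\]
Since $W\le R\Delta$, this gives~\eqref{eq:goal}.
\end{proof}

\subsection{Large Average Arity}

Let $X$ be the degree of a uniform vertex. Then $\E X=N/n$, and $X^*$ is the degree of $v\sim\deg$. Let $Z=|e|/k$ for a uniform hyperedge $e$, so that $\E Z=\mu/k$. The procedure \texttt{Degrees} returns
\[
n\cdot\SB(X,X^*)\,/\,(k\cdot\Mean(Z)).
\]

\begin{lemma}\label{lem:deg}
\texttt{Degrees} is sound and has cost $L(n\kappa/N+k/\mu)$.
\end{lemma}
\begin{proof}
With true means, the output is $N/\mu=m$. The cost follows from Lemma~\ref{lem:mean}, and from Lemma~\ref{lem:sb} with $c=O(1)$, $c^*=O(k/\mu)$ and $\med X^*=\kappa$.
\end{proof}

The last procedure handles large $\kappa$. To \emph{thin} a hyperedge $e$ at rate $p$, select each of its positions independently with probability $p$ and read only the selected ones. This takes $O(1+p|e|)$ expected queries. A \emph{batch} is the set $S$ obtained by thinning a uniform hyperedge. Thus $\Pr[v\in S]=p\deg(v)/m$.

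\begin{algorithm}[H]
\caption{\texttt{BatchRecapture}}
\begin{algorithmic}[1]
\State Set $\widehat\mu=k\cdot\Mean(Z)$, run with $\eps=\delta=1/3$. Set $p=\min\{1,1/\widehat\mu\}$.
\State Draw $v_0\sim\deg$ and set $\Delta=\deg(v_0)$. Write $w_0(v)=\min\{1,\Delta/\deg(v)\}$.
\State Draw batches $S_1,\dots,S_R$, where $R=\lceil r+10^4pk\rceil$, and query the degrees of their vertices.
\State Set $w(v)=w_0(v)\cdot|\{i:v\in S_i\}|$ and $W=\sum_vw(v)\deg(v)$. If $W=0$, idle forever.
\State Experiment $X$: draw a batch $S$ and output $w(S)$.
\State Experiment $X^*$: pick $v$ with probability $w(v)\deg(v)/W$, thin a uniform $e\ni v$ to a set $S$, and output $w(S\cup\{v\})$.
\State \Return $pW/\SB(X,X^*)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:batch}
\texttt{BatchRecapture} is sound. If $\mu^2\ge k$, it has cost $r+L\big(N/(r\kappa)+k/\mu\big)$.
\end{lemma}
\begin{proof}
Fix $p$ and $w$ with $W>0$, and let $S_e$ denote a thinning of $e$. For $v\in e$, the set $S_e$ conditioned on containing $v$ is distributed as $S_e\cup\{v\}$. So for every $f$,
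\[
\E[Xf(X)]=\frac1m\sum_v\sum_{e\ni v}p\,w(v)\,\E f\big(w(S_e\cup\{v\})\big)=\frac{pW}{m}\,\E f(X^*).
\]
Hence $\E X=pW/m$, and $X^*$ is indeed the size-biased version of $X$. This proves soundness.

Steps 1 and 2 take $O(k/\mu)$ expected queries. With probability $\Omega(1)$, we have $1/2\le p\mu\le2$, and $\Delta$ lies between the $1/2$- and $3/4$-quantiles of $\deg(v_0)$. Fix such $p$ and $\Delta$. Then $\Delta\ge\kappa$, and the set $G:=\{v:\deg(v)\ge\Delta\}$ satisfies $\deg(G)\ge N/4$. Put
\[
\sigma:=p\Delta/m\ \ge\ \kappa/(2N).
\]
A batch $S$ takes $O(1)$ expected queries, so Step 3 takes $O(r+k/\mu)$. Since $pk\ge1/2$, we also have
\begin{equation}\label{eq:S2}
\E|S|^2\le\E_e\big[p|e|+p^2|e|^2\big]\le p\mu(1+pk)\le6pk .
\end{equation}
The next two claims concern the random choice of $w$.

\begin{claim}\label{clm:first}
With probability at least $3/4$, $\E[X\mid w]\ge R\sigma/16$.
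\end{claim}
\begin{proof}
We have $W=\sum_i\sum_{v\in S_i}\min\{\deg(v),\Delta\}\ge\Delta\sum_i|S_i\cap G|$. The terms $|S_i\cap G|$ are independent. Each has mean $p\deg(G)/m\ge1/8$ and, by~\eqref{eq:S2}, variance at most $6pk$. By Chebyshev's inequality, their sum is below $R/16$ with probability at most $1536pk/R<1/4$. Otherwise $pW/m\ge R\sigma/16$.
\end{proof}

\begin{claim}\label{clm:second}
With probability at least $3/4$, $\E[X^2\mid w]\le4(10R\sigma+6pkR^2\sigma^2)$.
\end{claim}
\begin{proof}
We take expectations over $S$ and $S_1,\dots,S_R$ together. Write $X=\sum_iX_i$, where $X_i=w_0(S\cap S_i)$. Given $S$, the $X_i$ are independent and identically distributed, with mean
\[
\sum_{v\in S}w_0(v)\,p\deg(v)/m\le\sigma|S|.
\]
By~\eqref{eq:S2}, $\E[X_iX_j]\le6pk\sigma^2$ for $i\ne j$. Also $\E X_i\le\sigma p\mu\le2\sigma$.

For the diagonal terms, condition on the two hyperedges that were thinned to $S$ and $S_i$. Their common vertices enter $S\cap S_i$ independently, each with probability $p^2$. Given that one particular vertex enters, the expected size of $S\cap S_i$ is thus at most $1+p^2k\le1+4k/\mu^2\le5$. Since $w_0\le1$,
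\[
\E X_i^2\le\E\big[X_i\cdot|S\cap S_i|\big]\le5\,\E X_i\le10\sigma .
\]
So $\E X^2\le10R\sigma+6pkR^2\sigma^2$, and Markov's inequality gives the claim.
\end{proof}

Both claims hold with probability at least $1/2$. For such a $w$, Lemma~\ref{lem:sb} gives
\[
\frac{\med X^*}{\E X}\le\frac{2\E[X^2]}{(\E X)^2}=O\Big(\frac1{R\sigma}+pk\Big)=O\Big(\frac N{r\kappa}+\frac k\mu\Big).
\]
The same lemma, with $c=O(1)$ and $c^*=O(1+pk)=O(k/\mu)$, now bounds the cost of the last step.
\end{proof}

\subsection{Estimating Number of Hyperedges}

The final algorithm interleaves independent runs of the four procedures.

\begin{algorithm}[H]
\caption{\texttt{CountHyperedges}$(\eps,\delta)$}
\begin{algorithmic}[1]
\State For $j\ge1$, let run $j$ be a uniformly chosen one of the four procedures, with parameters $(\eps,\delta/2^j)$.
\For{rounds $i=1,2,\dots$}
\State Advance run $j$ by one query for every $j$ such that $j^2$ divides $i$.
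\State If some run has halted, \Return its output.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ub}
\texttt{CountHyperedges} returns a $(1\pm\eps)$-estimate of $m$ with probability at least $1-\delta$, and makes $O(Q)$ queries in expectation.
\end{theorem}
\begin{proof}
We first show that, on every input, one of the four procedures has cost $Q$. Let $K_0:=n^{2/3}L^{1/3}$, so that $Ln/K_0=LK_0/r=r$.

Suppose $\mu^2\le k$. Then $nL/\mu\ge\sqrt nL\ge r$, so $Q=\mu L+r$. If $m/\tau\ge K_0$, then \texttt{Clocks} has cost $Q$ by Lemma~\ref{lem:clocks}. Otherwise \texttt{Recapture} has cost $Q$ by Lemma~\ref{lem:recap}.

Suppose $\mu^2>k$. If $N/\kappa\ge K_0$, then \texttt{Degrees} has cost $kL/\mu+r$ by Lemma~\ref{lem:deg}. Otherwise \texttt{BatchRecapture} has this cost by Lemma~\ref{lem:batch}. In addition, $\kappa\le m$ implies that \texttt{Degrees} always has cost $kL/\mu+nL/\mu$. The smaller of these two bounds is $Q$.

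Replacing $\delta$ by $\delta/2^j$ multiplies $L$, and hence $Q$, by at most $j+1$. So there are absolute constants $c,C>0$ such that run $j$ halts within $C(j+1)Q$ queries with probability at least $c$, independently for each $j$. Let $J$ be the first run that does so. Then $\Pr[J>j]\le(1-c)^j$, and the algorithm ends within $O(J^3Q)$ rounds. The first $i$ rounds use at most $i\sum_jj^{-2}<2i$ queries. Since $\E J^3=O(1)$, the expected number of queries is $O(Q)$.

Finally, the output is wrong only if some run halts with a wrong value. By soundness, this has probability at most $\sum_j\delta/2^j=\delta$.
\end{proof}

\section{Lower Bounds}

In this section $\eps\le1/100$. An algorithm is \emph{$q$-efficient} on a class of hypergraphs if, on each member, it makes at most $q$ expected queries and returns a $(1\pm\eps)$-estimate of $m$ with probability at least $1-\delta$.

\subsection{Estimating the Size of a Hidden Set}

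Fix integers $d,K$ with $L\le K\le d/8$, and weights $\alpha>\beta\ge0$. Let $K':=\lceil(1+60\eps)K\rceil$. Since $K\ge1/\eps$, we have $K'\le(1+\eta)K$ for $\eta:=61\eps<1$. A hidden set $A\subseteq[d]$ is uniformly random of size $K$ (\emph{world 0}) or $K'$ (\emph{world 1}). Its members have weight $\alpha$, and the other indices have weight $\beta$. There are two oracle calls.
\begin{itemize}
\item A \emph{probe} of $i$ tells whether $i\in A$.
\item A \emph{sample} returns an index drawn proportionally to weight, and tells whether it is in $A$.
\end{itemize}

\begin{lemma}\label{lem:kl}
For any adaptive tester making at most $t\le K/2$ calls, the Kullback--Leibler divergence of its transcript in world 0 from its transcript in world 1 is at most
\[
16\eta^2\,t\Big(\frac Kd+\frac tK+\frac{\beta d}{\alpha K}\Big).
\]
\end{lemma}
\begin{proof}
By the chain rule, it suffices to bound the divergence of one answer, given the tester's coins and the history. Say that the history identifies $a$ members and $b$ non-members, so $a+b\le K/2$. The probability of the history is the same for all consistent sets of a given size. Hence, in each world, $A$ is uniform among the consistent sets. We use the bound $\mathrm{KL}(P\|P')\le\sum_x(P(x)-P'(x))^2/P'(x)$, where primes refer to world 1.

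A probe of a known index contributes nothing. A probe of a new index finds a member with probability $p=(K-a)/(d-a-b)$ or $p'=(K'-a)/(d-a-b)$. Here $0\le p'-p\le2\eta K/d$ and $K/(2d)\le p'\le1/2$. So the divergence is at most $(p'-p)^2/(p'(1-p'))\le16\eta^2K/d$.

A sample is a known member, a known non-member, a new non-member, or a new member. Given its type, the index has the same uniform distribution in both worlds, so only the type matters. Let $W=K\alpha+(d-K)\beta$ and $W'$ be the total weights. Then $1\le W'/W\le1+\eta$. In world 0 the four types have probabilities
\[
a\alpha/W,\qquad b\beta/W,\qquad(d-K-b)\beta/W,\qquad(K-a)\alpha/W .
\]
In world 1, replace $K$ and $W$ by $K'$ and $W'$. Let $\xi$ be the total probability of the first three types in world 0. Since $W\ge K\alpha$, we have $\xi\le t/K+\beta d/(\alpha K)$.

Since $d-K-b\ge6K$, each of the first three types with nonzero probability satisfies
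\[
1\ge\frac{P'}{P}\ge\frac{1-\eta/6}{1+\eta}\ge\max\{1-2\eta,\,1/3\}.
\]
Together they contribute at most $12\eta^2\xi$. The fourth type gains the probability that the others lose, so $0\le P'-P\le2\eta\xi$. It also satisfies $P'/P\le(K'-a)/(K-a)\le1+2\eta$. Its contribution is therefore at most $(2\eta\xi)(2\eta P)/P'\le4\eta^2\xi$. The total for a sample is at most $16\eta^2\xi$.
\end{proof}

\begin{lemma}\label{lem:red}
Let an algorithm be $q$-efficient on a class. Suppose each set $A$ is assigned a hypergraph $H_A$ in the class, possibly with random labels and list orders, such that:
\begin{enumerate}
\item[(i)] $H_A$ has $m_0$ hyperedges in world 0, and $m_1\ge(1+3\eps)m_0$ hyperedges in world 1;
\item[(ii)] any $100q$ adaptive queries to $H_A$ can be simulated, up to total variation distance $\delta/100$, with at most two expected oracle calls per query.
\end{enumerate}
Then $q=\Omega\big(\min\{Ld/K,\ \sqrt{LK},\ L\alpha K/(\beta d)\}\big)$. The last term is omitted if $\beta=0$.
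\end{lemma}
\begin{proof}
Simulate the algorithm, and reject if it tries to exceed $100q$ queries or $t:=\lfloor20000q\rfloor$ oracle calls. Otherwise, accept exactly when its output is at most $(1+\eps)m_0$.

In world 0, Markov's inequality shows that we accept with probability at least $1-1.01\delta-0.02>0.6$. Since $(1-\eps)m_1>(1+\eps)m_0$, in world 1 we accept with probability at most $1.01\delta<0.34$. By data processing, Pinsker's inequality, and the definition of binary divergence, the transcripts have divergence at least
\[
\max\Big\{2(0.26)^2,\ 0.6\ln\frac1{1.01\delta}-\ln2\Big\}=\Omega(\ln(1/\delta)).
\]
If $t>K/2$, we are done, because $K\ge\sqrt{LK}$. Otherwise Lemma~\ref{lem:kl} shows that one of $tK/d$, $t^2/K$ and $t\beta d/(\alpha K)$ is $\Omega(L)$.
\end{proof}

\subsection{Estimating Number of Hyperedges}

\begin{theorem}\label{thm:lb}
Let $2\le k\le n$ and $1\le\mu\le k$. Suppose an algorithm is $q$-efficient on the $n$-vertex hypergraphs with arities at most $k$ and average arity in $[\mu/3,9\mu]$. Then $q=\Omega(Q)$.
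\end{theorem}
\begin{proof}
We treat the two terms of~\eqref{eq:Q} separately.

{\bf The first term.} Put $\nu=\lceil8\mu\rceil$, $K=\lceil\nu^2L\rceil$ and $d=\nu K$. Fix a set $B$ of $k$ vertices. The other vertices are isolated. For each $i\in[d]$, fix a \emph{fine} partition of $B$ into $\alpha=k$ singletons, and a \emph{coarse} partition with the single block $B$, so that $\beta=1$. Layer $i$ of $H_A$ consists of the blocks of the fine partition if $i\in A$, and of the coarse partition otherwise. A hyperedge is labelled by its layer and its block. The $i$th hyperedge at $v\in B$ is the block of layer $i$ that contains $v$.

Every vertex of $B$ has degree $d$, so $\RV$ and $\DEG$ need no oracle call. The queries $\SIZE$ and $\IncV$ are answered from the label. The query $\IncE(v,i)$ needs one probe of $i$. For $\RE$, take one sample $i$ and return a uniform block of layer $i$. This simulation is exact, because the weight of $i$ is the number of blocks in its layer.

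We have $m=d+|A|(k-1)$ and $N=dk$, where $K\le|A|\le2K$. So the average arity is at most $\nu\le9\mu$, and at least $\nu k/(\nu+2k)\ge\mu/3$. Since $\nu\le9k\le18(k-1)$,
\[
\frac{m_1}{m_0}\ge1+60\eps\cdot\frac{k-1}{\nu+k-1}\ge1+3\eps .
\]
Lemma~\ref{lem:red} gives $q=\Omega(\min\{L\nu,\ Lk/\nu\})=\Omega(L\min\{\mu,k/\mu\})$.

{\bf The second term.} Put $s=\lceil\mu\rceil\le k$ and $K=\max\{\lceil n^{2/3}L^{1/3}\rceil,2s\}$. If $K>n/8$, then $n=O(L)$ or $n=O(\mu)$. In both cases $\min\{r,nL/\mu\}=O(L)$, and the first bound suffices. So assume $K\le n/8$. This forces $L\le n$, and hence $K\ge L$. Take $d=n$, $\alpha=1$ and $\beta=0$, and identify $V$ with $[d]$.

For every ordered $s$-tuple of distinct vertices of $A$, the hypergraph $H_A$ has the same number of parallel hyperedges listing that tuple. Choose this multiplicity in each world so that the vertices of $A$ have the same degree $D$ in both worlds. Any common multiple $D$ of the two degrees at multiplicity one will do, so $D$ can be arbitrarily large. The labels are distinct and uniformly random in a set common to both worlds. The incidence list of each vertex is shuffled independently. The hypergraph is $s$-uniform and has $m=|A|D/s$ hyperedges, so (i) holds.

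The simulator answers repeated queries other than $\RV$ and $\RE$ consistently. It needs no oracle call for $\RV$ and $\SIZE$, and it answers the remaining queries as follows.
\begin{itemize}
\item For $\DEG(v)$, probe $v$ and answer $D$ or $0$.
\item For $\RE$, return a random unused label, with all $s$ positions blank.
\item For $\IncE(v,i)$, probe $v$. If $v\in A$ and $i\le D$, return a random unused label with $v$ in a uniform position and the other positions blank. Otherwise report that the query is invalid.
\item For $\IncV(e,j)$ with position $j$ blank, take samples until one differs from the filled entries of $e$, and write it in that position. Since $s\le K/2$, this takes at most two expected samples.
\end{itemize}
This is an exact simulation of the process in which each $\RE$ query and each new valid $\IncE$ query creates a fresh hyperedge with a uniform tuple, conditioned in the second case on containing $v$. In the real $H_A$, such a query chooses uniformly from a pool of at least $D$ hyperedges whose tuples have exactly this distribution, except that some previously seen hyperedges may be excluded. At most $100q$ hyperedges have been seen. So the two processes can be coupled to agree at each step with probability $1-O(q/D)$, even if whole tuples are revealed. The total error is $O(q^2/D)$, and (ii) holds for large $D$.

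Lemma~\ref{lem:red} gives $q=\Omega(\min\{Ln/K,\sqrt{LK}\})=\Omega(\min\{r,nL/\mu\})$.
\end{proof}

\subsection{Hypergraphs without Parallel Hyperedges}

\begin{theorem}\label{thm:simple}
Fix $c>0$, let $n$ be sufficiently large, and suppose $L\le n^c$. If an algorithm is $q$-efficient on the $n$-vertex hypergraphs without parallel hyperedges, then $q=\Omega_c(\sqrt nL)$.
\end{theorem}
\begin{proof}
We change the partitions in the first construction. Take $\mu=\sqrt n$, and define $\nu,K,d$ as before, so that $d=O(n^{c+3/2})$. Let $\ell=\lceil c\rceil+3$. Let $s$ be the largest multiple of $\ell$ that is at most $n/2$, and let $|B|=2s$. Fine partitions will have blocks of size $\ell$, and coarse partitions blocks of size $s$. Thus $\alpha=2s/\ell$ and $\beta=2$.

For a block size $j\in\{\ell,s\}$, put $g=2s/j$ and identify $B$ with $[j]\times\mathbb Z_g$. Each $z\in\mathbb Z_g^{\,j}$ with $z_1=0$ defines the partition with blocks $\{(y,x+z_y):y\in[j]\}$, for $x\in\mathbb Z_g$. A block determines $x$ and $z$. We therefore get $g^{j-1}$ partitions, no two of which share a block. This number is $\Omega_c(n^{c+2})$ for $j=\ell$ and $2^{s-1}$ for $j=s$, and both exceed $d$. Give each layer its own fine and coarse partition. Then no $H_A$ has parallel hyperedges.

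The simulation is unchanged. For large $n$,
\[
\frac{m_1}{m_0}\ge1+60\eps\cdot\frac{\alpha-2}{2\nu+\alpha-2}\ge1+3\eps .
\]
Lemma~\ref{lem:red} gives $q=\Omega(\min\{L\nu,L\alpha/\nu\})=\Omega_c(\sqrt nL)$.
\end{proof}

\section{Estimating $m$ with pair queries}

Add a query that takes a set $T\subseteq V$ and returns a uniform hyperedge containing $T$, or reports that there is none. For $|T|=2$, this is the stronger of the two pair queries suggested in~\cite{CLS26}.

\begin{theorem}\label{thm:pair}
Let $n\ge2$ and $\eps\le1/100$. Even with this query, an algorithm that is $q$-efficient on all $n$-vertex hypergraphs has $q=\Omega(\sqrt nL)$.
\end{theorem}
\begin{proof}
Use the first construction of Theorem~\ref{thm:lb} with $k=n$ and $\mu=\sqrt n$, so that $B=V$. For $|T|\le1$, the new query is an $\RE$ query or an $\IncE$ query at a random index. For $|T|\ge2$, the hyperedges containing $T$ are exactly the copies of $V$, one in each layer $i\notin A$. To answer, probe uniform indices until one lies outside $A$, and return the hyperedge of that layer. Since $|A|\le d/4$, this takes at most $4/3$ expected probes. Lemma~\ref{lem:red} applies as before.
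\end{proof}

\section{Conclusions and Future Directions}

The cost of estimating $m$ under dual access is now known, up to a constant factor, as a function of $n$, $k$, $\mu$, $\eps$ and $\delta$. The proofs leave the following questions open.

\begin{itemize}
\item \emph{Simple hypergraphs.} Without parallel hyperedges, we proved only the worst-case lower bound, and only for $L\le n^{O(1)}$. Small arities then limit $m$, so collisions among hyperedge labels may help. What is the full trade-off?
\item \emph{Unknown maximum arity.} The two procedures for large $\mu$ use the bound $k$. Can an algorithm adapt to the true maximum arity while staying correct on all inputs?
\item \emph{Codegree queries.} Theorem~\ref{thm:pair} does not cover a query that returns the exact number of hyperedges containing a pair. Does such a query reduce the worst-case complexity?
\end{itemize}

\end{document}
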